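\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{{\mathbb C}}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Ex{{\mathbb E}}
\newcommand\cK{{\mathcal K}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\eps{\varepsilon}
\newcommand\ri{{\rm i}}
\newcommand\PH{\Phi^{\sf H}}
\newcommand\PB{\Phi^{\sf B}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On Optimal Spectral Inclusion Sets for\\ Band Operators on $\ell^p(\Z^d,X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

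\begin{document}
\maketitle

\begin{abstract}
Chandler-Wilde, Chonchaiya and Lindner enclose the $\eps$-pseudospectrum of a band operator on $\ell^2(\Z,X)$ by pseudospectra of its sections of $n$ consecutive columns, taken at a level $\eps+O(1/n)$. We study the smallest level for which this inclusion holds. On $\ell^2(\Z^d,X)$, with $X$ a Hilbert space, we find it exactly, for all $d$, $n$ and $\eps$. For $\eps>0$ it is $\eps+O(1/n^2)$, and the resulting sets converge to the pseudospectrum with an explicit Hausdorff error $O(1/n)$, an order that no method using the same sections can improve. We then prove inclusions with level $\eps+O(1/n^2)$ on $\ell^p(\Z^d,X)$, for every $p\in[1,\infty]$ and every Banach space $X$. For $1<p<\infty$ we find the sharp coefficient of $1/n^2$, both for Hilbert spaces $X$ and for general Banach spaces, where it is strictly larger. For $p=1$ and $p=\infty$ the optimal level tends to $\eps$ exponentially fast, and we find the exact rate.
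\end{abstract}

\noindent{\bf Mathematics Subject Classification.} 47A10; 47B36, 46E40.\\
{\bf Keywords.} Band matrix, pseudospectrum, lower norm, localisation, sharp constants.

\section{Introduction and overview}

To show that a point lies outside the spectrum or pseudospectrum of an infinite matrix, one would like it to be enough to inspect finite submatrices. The $\tau_1$ method of Chandler-Wilde, Chonchaiya and Lindner \cite{CCL} achieves this. For a tridiagonal $A=[a_{i,j}]$ on $\ell^2(\Z,X)$, with $X$ a Banach space, their main result is
\begin{equation}\label{eq:CCL}
\Gamma^n_\eps(A)\ \subset\ \Spec_\eps A\ \subset\ \Gamma^n_{\eps+\eps_n''}(A),
\qquad \eps_n'':=2r(A)\sin\frac{\pi}{2n+2},
\end{equation}
together with the consequence that the right-hand side converges to $\Spec_\eps A$. Here $r(A):=\sup_i\|a_{i+1,i}\|+\sup_i\|a_{i-1,i}\|$, and $\Gamma^n_t(A)$, defined in \S\ref{sec:not}, is built from the sections of $n$ consecutive columns of $A$ and $A^*$. They show that the penalty $\eps_n''$ cannot be reduced when $\eps=0$, and ask for extensions to $\ell^p$ and to $\Z^d$ \cite[\S9, questions 3 and 4]{CCL}.

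In this paper we show that, for every $\eps>0$, a penalty of order $1/n$ is too large, and we determine what should replace it, for all $p$ and $d$.

\subsection{The main ideas and where they come from}

The proof of \eqref{eq:CCL} multiplies a pseudoeigenvector by all translates of a weight and averages over the translates. We keep this step and add three others.

The first, familiar from the IMS localisation formula \cite[\S3.1]{CFKS}, is to expand the square instead of using the triangle inequality. In a Hilbert space the cross term, once averaged, is of second order. To obtain the exact constant on $\Z^d$ we pass to Fourier variables and prove a sharp inequality for trigonometric polynomials with values in a ball (Lemma \ref{lem:ball}).

In a general Banach space there is no square to expand. The second idea is to localise $A^{-1}$ instead of $A$. We use a pair of dual weights, as \v Spakula and Willett \cite{SW} do, and the cancellation then takes place in an operator identity, so that no smoothness of the norm is needed. The exponential decay estimate of Combes and Thomas \cite{CT} takes us back from $A^{-1}$ to $A$.

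The third idea gives the matching lower bounds. We choose $A^{-1}$ to be a multiple of the transition matrix of a stopped random walk, and apply the Schur test. With scalar entries the loss under localisation is governed by the variance of the walk. By changing the norm of $X$ we can make it depend on the second moment instead, which explains why Banach spaces have a larger constant.

\subsection{How the paper is organised}

After fixing notation we state our results in \S\ref{sec:main}, illustrate them in \S\ref{sec:ex}, and discuss earlier work in \S\ref{sec:rel}. Section \ref{sec:comm} contains commutator estimates valid for all $p$ and $X$. We treat the Hilbert space case in \S\ref{sec:hil} and the rate of convergence in \S\ref{sec:rate}. The upper and lower bounds for general $p$ and $X$ are proved in \S\ref{sec:up} and \S\ref{sec:low}, and \S\ref{sec:open} lists what remains open.

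\subsection{Notation}\label{sec:not}

Throughout, $X\ne\{0\}$ is a complex Banach space, $1\le p\le\infty$, $1/p+1/q=1$, and $E:=\ell^p(\Z^d,X)$. We write $|i|$ for the maximum norm of $i\in\Z^d$, and call any translate of $\{1,\dots,n\}^d$ an \emph{$n$-cube}. A bounded scalar function on $\Z^d$ is identified with the corresponding multiplication operator, and $V_s$ is the shift by $s\in\Z^d$. The Hausdorff distance is denoted by $d_H$.

\paragraph{Tridiagonal operators.}
We call $A\in L(E)$ \emph{tridiagonal} if it acts by multiplication by a matrix $[a_{i,j}]$ with uniformly bounded entries in $L(X)$ and $a_{i,j}=0$ for $|i-j|>1$. An operator of band-width $b$ becomes tridiagonal when the sites are grouped into $b$-cubes, so our results apply to all band operators. We measure the off-diagonal part by
\[
\rho(A):=\inf\{\|A-D\|: D \text{ is a bounded diagonal matrix}\}.
\]
Then $\rho(A-\lambda I)=\rho(A)$, and $\rho(A)\le r(A)$ if $d=1$. By $A^*$ we mean the matrix $[a_{j,i}^*]$ acting on $\ell^q(\Z^d,X^*)$, so that $\rho(A^*)\le\rho(A)$. Hilbert space adjoints are written $A'$.

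\paragraph{Lower norms and pseudospectra.}
Let $\nu(A):=\inf_{\|x\|=1}\|Ax\|$, and let $\nu_n(A)$ be the same infimum over those $x$ that are supported in some $n$-cube. Put $\mu(A):=1/\|A^{-1}\|$, with $\mu(A):=0$ if $A$ is not invertible. Then
\begin{equation}\label{eq:mu}
\mu(A)=\min(\nu(A),\nu(A^*)),\quad\text{and}\quad \nu(A)=\nu(A^*)\ \text{ if $A$ is invertible}.
\end{equation}
This is standard for $p<\infty$, where $A^*$ is the Banach space adjoint; for $p=\infty$ see Lemma \ref{lem:inf}. With $\mu_n(A):=\min(\nu_n(A),\nu_n(A^*))$, we define, for $\eps\ge0$,
\[
\Spec_\eps A:=\{\lambda\in\C:\mu(A-\lambda I)\le\eps\},\qquad
\Gamma_\eps^n(A):=\{\lambda\in\C:\mu_n(A-\lambda I)\le\eps\}.
\]
Since $\mu\le\mu_n$, we always have $\Gamma^n_\eps(A)\subset\Spec_\eps A$.

\paragraph{The optimal level.}
Fix $d\in\N$ and $r>0$, and set
\[
\PB_{n,p}(\eps):=\sup\{\mu_n(A): A\text{ tridiagonal on }\ell^p(\Z^d,X),\ \rho(A)\le r,\ \mu(A)\le\eps\},
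\]
where $X$ ranges over all Banach spaces. Define $\PH_{n,p}(\eps)$ in the same way, with $X$ ranging over Hilbert spaces. Each number is the smallest $t$ such that $\Spec_\eps A\subset\Gamma^n_t(A)$ for every $A$ in its class with $\rho(A)\le r$.

\subsection{Main results}\label{sec:main}

\subsubsection{The exact level in the Hilbert space case}

For $n\in\N$ and $\eps\ge0$ let
\[
\kappa_n:=4\Big(1-\cos^{2d}\frac{\pi}{2n+2}\Big)\le\frac{d\pi^2}{(n+1)^2},
\qquad
\phi_n(\eps):=\sqrt{\eps^2+\kappa_n\,r(r+\eps)}.
\]

\begin{theorem}[The optimal inclusion sets]\label{thm:H}
Let $X$ be a Hilbert space and let $A$ be tridiagonal on $\ell^2(\Z^d,X)$, with $\rho(A)\le r$. Then, for all $n\in\N$ and $\eps\ge0$,
\begin{equation}\label{eq:main}
\boxed{\ \Gamma^n_\eps(A)\ \subset\ \Spec_\eps A\ \subset\ \Gamma^n_{\phi_n(\eps)}(A).\ }
\end{equation}
The level is optimal for every $d$, $r$, $n$ and $\eps$: we have $\PH_{n,2}(\eps)=\phi_n(\eps)$, and the supremum is attained with $\dim X<\infty$. If $d=1$ it is attained with $X=\C$ and $r(A)=r$.
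\end{theorem}

For $d=1$ and $r=r(A)$ we have $\phi_n(\eps)^2=\eps^2+\sqrt{\kappa_n}\,\eps\eps_n''+(\eps_n'')^2$, with $\kappa_n\le2$. So the level in \eqref{eq:main} equals that in \eqref{eq:CCL} at $\eps=0$, and is strictly smaller for all $\eps>0$ and all $n$.

Many operators in applications couple sites only along the coordinate axes. For these there is a second exact formula.

\begin{theorem}[Nearest-neighbour operators]\label{thm:NN}
Let $X$ be a Hilbert space, $p=2$, and $A=D+H_1+\dots+H_d$, where $D$ is bounded and diagonal, $H_l$ has non-zero entries only where $\pm(i-j)$ is the $l$th unit vector, and $\|H_l\|\le r_l$. Then, with $\theta:=\pi/(n+1)$,
\[
\mu_n(A)^2\ \le\ \Big(\mu(A)+(1-\cos\theta)\sum_{l=1}^d r_l\Big)^2+\sin^2\theta\sum_{l=1}^d r_l^2 .
\]
Equality is attained for every $n$ and all prescribed values of $r_1,\dots,r_d$ and $\mu(A)$.
\end{theorem}

At $\eps=0$ this gives a level asymptotic to $\pi(\sum r_l^2)^{1/2}/n$, whereas adding the one-dimensional penalties gives $\pi\sum r_l/n$.

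\subsubsection{The rate of convergence}

An \emph{$n$-patch} of $A$ is the array of entries $a_{i,j}$ with $i\in Q$ or $j\in Q$, for an $n$-cube $Q$, taken up to translation. The sets $\Gamma^n_t(A)$ depend only on the set of $n$-patches of $A$.

\begin{theorem}[The optimal order of convergence]\label{thm:rate}
{\rm (a)} In the setting of Theorem \ref{thm:H}, for $\eps>0$ and $n\in\N$,
\[
d_H\big(\Gamma^n_{\phi_n(\eps)}(A),\Spec_\eps A\big)\ \le\ \Big(1+\frac{2\|A\|}{\eps}\Big)\frac{\pi\sqrt{d\,r(r+\eps)}}{n+1}.
\]
{\rm (b)} Let $d=1$, $\eps\ge0$ and $n\in\N$. There are tridiagonal operators $A$ and $\tilde A$ on $\ell^2(\Z,\C^2)$, both of norm $4r+2\eps$ and with $r(A)=r(\tilde A)=r$, which have the same set of $n$-patches and satisfy
\[
\mu(\tilde A)\le\eps,\qquad \mu(A)\ge\phi_{2n+4}(\eps),\qquad
d_H(\Spec_\eps A,\Spec_\eps\tilde A)\ge 2r\sin\frac{\pi}{4n+10}.
\]
\end{theorem}

Part (a) does not assume that $A$ is normal. By (b), no method whose input is the set of $n$-patches can improve on the order $1/n^2$ in the level, or on the order $1/n$ in the Hausdorff distance.

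\subsubsection{All exponents and all Banach spaces}

For a sequence $w$ on $\Z$ write $(\nabla w)_j:=w_j-w_{j-1}$, and let
\[
\eta_{n,p}:=\min\{\|\nabla w\|_p:\|w\|_p=1,\ w\text{ is supported in }\{1,\dots,n\}\}.
\]
In particular $\eta_{n,2}=2\sin\frac{\pi}{2n+2}$, as in \eqref{eq:CCL}.

\begin{theorem}[Bounds for every $n$]\label{thm:B}
Let $A$ be tridiagonal on $\ell^p(\Z^d,X)$, with $\rho(A)\le r$, where $p\in[1,\infty]$ and $X$ are arbitrary, and let $n\in\N$.
\begin{enumerate}
\item[\rm(a)] We have $\nu_n(A)\le\nu(A)+dr\eta_{n,p}$ and $\eta_{n,p}\le4/n$, so that $\mu_n(A)\le\mu(A)+4dr/n$. If $d=1$ and $n$ is even, then $\PH_{n,p}(0)=\PB_{n,p}(0)=r\eta_{n,p}$.
\item[\rm(b)] There is an absolute constant $C$ such that
\[
\mu_n(A)^2\ \le\ \mu(A)^2+\frac{Cd^2}{n^2}\,r\,(r+\mu(A)).
\]
\item[\rm(c)] If $p\in\{1,\infty\}$ and $0<\mu(A)\le\eps$, then
$\mu_n(A)\le\eps\big/\big(1-(1+\eps/r)^{-\lceil n/2\rceil}\big)$.
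\end{enumerate}
\end{theorem}

Part (b) suggests that Theorem \ref{thm:H} might hold unchanged for all Banach spaces. The next theorem shows that it does not, and identifies the correct constants.

\begin{theorem}[Sharp asymptotics]\label{thm:asy}
Let $d\in\N$ and $r,\eps>0$. If $1<p<\infty$ then, as $n\to\infty$,
\begin{align}
\PH_{n,p}(\eps)&=\eps+\frac{2\pi^2d}{pq}\,\frac{r(r+\eps)}{\eps\,n^2}+o(n^{-2}),\label{eq:asyH}\\
\PB_{n,p}(\eps)&=\eps+\frac{2\pi^2d}{pq}\,\frac{r(2r+\eps)}{\eps\,n^2}+o(n^{-2}).\label{eq:asyB}
\end{align}
If $p\in\{1,\infty\}$ then
\begin{equation}\label{eq:asyE}
\lim_{n\to\infty}\big(\PH_{n,p}(\eps)-\eps\big)^{1/n}=\lim_{n\to\infty}\big(\PB_{n,p}(\eps)-\eps\big)^{1/n}=(1+\eps/r)^{-1/2}.
\end{equation}
The lower bounds in \eqref{eq:asyH} and \eqref{eq:asyE} need only $X=\C$, and that in \eqref{eq:asyB} only spaces of dimension $2^{d+1}$.
\end{theorem}

Convergence of the $\tau_1$ method follows in the same generality, and extends to band-dominated operators by the perturbation argument of \cite[\S1.4.3]{CCL}.

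\begin{corollary}
Let $p$, $d$ and $X$ be arbitrary, $\eps\ge0$, and $\|A-A_n\|\le\delta_n\to0$, where each $A_n$ is a band operator, written in tridiagonal form. Put $t_n:=\eps+\delta_n+4d\rho(A_n)/n$. Then $\Gamma^n_{t_n}(A_n)$ contains $\Spec_\eps A$ and converges to it in the Hausdorff distance.
\end{corollary}

\begin{proof}
Since $|\mu(A-\lambda I)-\mu(A_n-\lambda I)|\le\delta_n$, Theorem \ref{thm:B}(a) gives $\Spec_\eps A\subset\Gamma^n_{t_n}(A_n)\subset\Spec_{t_n+\delta_n}A$. Also $\rho(A_n)\le\|A\|+\delta_n$, so $t_n\to\eps$. The compact sets $\Spec_tA$ decrease to $\Spec_\eps A$ as $t\downarrow\eps$, and hence converge to it.
\end{proof}

\subsection{A first example: the shift}\label{sec:ex}

For the shift $V_1$ on $\ell^2(\Z)$, the calculation in \cite[\S8.1]{CCL} gives $\mu_n(V_1-\lambda I)^2=(|\lambda|-1)^2+\kappa_n|\lambda|$. With $r=1$, the outer boundary of the inclusion set in \eqref{eq:main} is therefore the circle $|\lambda|=1+\eps$. This is exactly the outer boundary of $\Spec_\eps V_1$, for every $n$ and $\eps$. For $\eps=0.1$ and $n=1000$ the penalty in \eqref{eq:CCL} is about $3.1\times10^{-3}$, while $\phi_n(\eps)-\eps$ is about $5.4\times10^{-5}$.

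\subsection{Related work}\label{sec:rel}

That the lower norm of a band operator on $\ell^p(\Z^d,X)$ can be localised is due to Lindner and Seidel \cite[Proposition 6]{LS}; see \cite{HLS,SW} for further developments. Those papers do not seek sharp constants.

Since \cite{CCL}, quantitative versions of \eqref{eq:CCL} have been proved on uniformly discrete subsets of $\R^d$ by Hege, Moscolari and Teufel \cite{HMT}, on countable Abelian groups by Chandler-Wilde, Lindner and Seifert \cite{CLS}, on doubling metric measure spaces by Wittig \cite{W}, and for a class of unbounded operators by Buchinger, Lindner and Wittig \cite{BLW}. Finite matrices are treated in \cite{CL} and periodised sections in \cite{LSf}. In particular, the extension to $\Z^d$ asked for in \cite{CCL} is known for $p=2$ and Hilbert spaces $X$. These papers work with $p=2$, and their penalty enters additively, as in \eqref{eq:CCL}. Several of them allow geometries or operators that we do not consider. Our contribution is the optimal dependence on $\eps$, $n$ and $d$, and the passage to all $p$ and $X$. The order $1/n$, suggested as optimal in \cite{HMT}, is the right order at $\eps=0$, but not at any fixed $\eps>0$.

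Errors of order $1/n^2$ are known in neighbouring problems, for example for the norms of banded Toeplitz matrices \cite{BG} and in finite-size criteria for gaps of frustration-free spin systems \cite{LX}. The Parseval argument in \S\ref{sec:rate} is a quantitative form of a known proof that the resolvent norm on a Hilbert space is nowhere locally constant \cite{Bo}; local growth estimates for the resolvent norm are given in \cite{CGJK}.

\section{Commutators and first-order localisation}\label{sec:comm}

In this section $A$ is tridiagonal and $\rho(A)\le r$. Given $h:\Z^d\to\Z$ with $|h(i)-h(j)|\le|i-j|$, let $A_\pm$ be the matrix which keeps those entries of $A$ for which $h(i)-h(j)=\pm1$.

\begin{lemma}\label{lem:grade}
For all $a,b\in\C$ we have $\|aA_++bA_-\|\le r\max(|a|,|b|)$.
\end{lemma}

\begin{proof}
For diagonal $D$ we have $2(A_++A_-)=(A-D)-(-1)^h(A-D)(-1)^h$, so $\|A_++A_-\|\le r$. Conjugating by $z^h$, with $|z|=1$, gives $\|zA_++\bar zA_-\|\le r$. This proves the claim when $|a|=|b|=1$, and the general case follows by convexity and scaling.
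\end{proof}

Now let $d=1$, $h(i)=i$ and $H:=A_++A_-$. For a finitely supported weight $w$ let $W_k$ be multiplication by $(w_{j-k})_{j\in\Z}$, and define $\cW:E\to\ell^p(\Z,E)$ by $\cW x:=(W_kx)_k$. Then $\|\cW x\|=\|w\|_p\|x\|$. Operators on $E$ act on $\ell^p(\Z,E)$ componentwise.

\begin{lemma}\label{lem:comm}
We have $\|A\cW-\cW A\|\le r\|\nabla w\|_p$.
\end{lemma}

\begin{proof}
With $g:=\nabla w$,
\begin{equation}\label{eq:comm}
(AW_kx-W_kAx)_j=-g_{j-k}\,a_{j,j-1}x_{j-1}+g_{j-k+1}\,a_{j,j+1}x_{j+1}.
\end{equation}
Define $(G_mx)_i:=(-1)^{\lfloor i/2\rfloor}g_{m+\lfloor i/2\rfloor}x_i$. Up to sign, $(HG_mx)_j$ equals \eqref{eq:comm} when $j-k=m+\lfloor(j-1)/2\rfloor$. For each $j$ this is a bijection between the indices $k$ and $m$. Hence
\[
\|(A\cW-\cW A)x\|=\|(HG_mx)_m\|\le r\|(G_mx)_m\|=r\|g\|_p\|x\|.\qedhere
\]
\end{proof}

For $d>1$ we may single out any one coordinate and write $E=\ell^p(\Z,\ell^p(\Z^{d-1},X))$. Then $A$ remains tridiagonal and $\rho(A)$ does not increase. We will often apply one-dimensional results in this way.

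\begin{proposition}\label{prop:first}
We have $\nu_n(A)\le\nu(A)+dr\eta_{n,p}$, and $\eta_{n,p}\le4/n$.
\end{proposition}

\begin{proof}
Let $w$ be a minimiser for $\eta_{n,p}$, and $x\ne0$. By Lemma \ref{lem:comm},
\[
\inf_{k:\,W_kx\ne0}\frac{\|AW_kx\|}{\|W_kx\|}\le\frac{\|A\cW x\|}{\|\cW x\|}\le\frac{\|Ax\|}{\|x\|}+r\eta_{n,p}.
\]
Apply this in each coordinate in turn, noting that $W_k$ does not enlarge supports. For the second claim, the weight $w_j=\min(j,n+1-j)_+$ has $\|\nabla w\|_p\le(n+1)^{1/p}$. Its mean over $j=0,\dots,n$ is at least $n/4$, so $\|w\|_p\ge(n+1)^{1/p}n/4$.
\end{proof}

The next lemma is of a well-known type; we include a proof for completeness.

\begin{lemma}\label{lem:inf}
The statements \eqref{eq:mu} hold for $p=\infty$.
\end{lemma}

\begin{proof}
Let $A_0$ be the restriction of $A$ to $c_0(\Z^d,X)$. Its Banach space adjoint is $A^*$, and $\nu(A_0)=\nu(A)$ by Proposition \ref{prop:first}. So it suffices to show that $A$ is invertible if and only if $A_0$ is. Put $\chi_l(i):=(1-|i|/l)_+$, so that $\|[A,\chi_l]\|\to0$ as $l\to\infty$.

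If $A$ is invertible and $y\in c_0$, then $A\chi_lA^{-1}y\to y$. Thus $A_0$, which is bounded below, has dense range and is invertible.

Conversely, suppose that $B=A_0^{-1}$ exists, let $y\in\ell^\infty$, and let $y^m$ be the truncation of $y$ to $|i|\le m$. For $m,m'\ge l$ we have $\chi_l(y^m-y^{m'})=0$, so that
\[
\|\chi_lB(y^m-y^{m'})\|\le\|B\|^2\|[A,\chi_l]\|\,\|y\|.
\]
Hence $By^m$ converges entrywise to a bounded $x$, and $Ax=y$. So $A$ is surjective and bounded below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(a)]
The inequalities follow from Proposition \ref{prop:first}, applied to $A$ and $A^*$. Let $d=1$ and $n=2m$, and let $S_m$ be the $m\times m$ lower triangular matrix of ones. Each half of $w$ is obtained by summing differences from the nearer end, so $\|w\|_p\le\|S_m\|_p\|\nabla w\|_p$, with equality for a suitable symmetric $w$. Thus $\eta_{n,p}=1/\|S_m\|_p$. Reversing the order of the indices turns $S_m$ into its transpose, so $\eta_{n,p}=\eta_{n,q}$. It follows that $\PB_{n,p}(0)\le r\eta_{n,p}$, and the scalar operator $r(I-V_1)$ gives equality.
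\end{proof}

\section{The Hilbert space case: the exact level}\label{sec:hil}

\subsection{Proof of the inclusions \eqref{eq:main}}

Put $\theta:=\pi/(n+1)$ and $t:=\sin^2(\theta/2)$, so that $\kappa_n=4(1-(1-t)^d)$. As in \cite[\S5.1]{CCL}, let $w$ be the unit vector proportional to $(\sin j\theta)_{j=1}^n$, extended by zero. It satisfies $\sum_jw_jw_{j+1}=\cos\theta=1-2t$. Let $\hat w(s):=\sum_jw_je^{-\ri js}$, and let $\xi_1,\dots,\xi_d$ be independent random variables on $[-\pi,\pi]$ with density $|\hat w|^2/2\pi$. Then $\Ex e^{\pm\ri\xi_l}=1-2t$. So, for every trigonometric polynomial $g$ of degree at most one,
\begin{equation}\label{eq:quad}
\Ex\,g(\xi_l)=(1-t)g(0)+t\,g(\pi).
\end{equation}

\begin{lemma}\label{lem:ball}
Let $F$ be a trigonometric polynomial on $\R^d$ with values in a Hilbert space, of degree at most one in each variable, with $\|F\|\le r$ everywhere. Then
\[
\|\Ex F(\xi)-F(0)\|\le\tfrac12\kappa_nr\qquad\text{and}\qquad \Ex\|F(\xi)-F(0)\|^2\le\kappa_nr^2 .
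\]
\end{lemma}

\begin{proof}
We may take $r=1$. By \eqref{eq:quad}, $\Ex F$ is a convex combination of the values of $F$ on $\{0,\pi\}^d$, in which $F(0)$ has weight $(1-t)^d$. This gives the first bound.

For the second, we lift $F$ to the unit sphere by adding the coordinate $h:=(1-\|F\|^2)^{1/2}$, and set
\[
G(\xi):=\re\,(F(\xi),F(0))+h(\xi)h(0).
\]
Then $G(0)=1$ and $\|F(\xi)-F(0)\|^2\le2-2G(\xi)$.

Fix all variables except $\xi_l$. Write $\Ex_l$ for the expectation in $\xi_l$, and use subscripts $0$ and $\pi$ for values at $\xi_l=0$ and $\xi_l=\pi$. As a function of $\xi_l$, $h^2$ is a non-negative trigonometric polynomial of degree at most two. By the Fej\'er--Riesz theorem, $h=|c_0+c_1e^{\ri\xi_l}+c_2e^{2\ri\xi_l}|$ for some $c_0,c_1,c_2\in\C$. Multiplying by $e^{-\ri\xi_l}$, we get $h=|g|$ with $g$ of degree at most one. Hence $\Ex_lh\ge|\Ex_lg|\ge(1-t)h_0-th_\pi$, and
\[
\Ex_lG\ \ge\ (1-t)G_0+t\big[\re\,(F_\pi,F(0))-h_\pi h(0)\big]\ \ge\ (1-t)G_0-t,
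\]
because the bracket is the real inner product of two unit vectors. That is, $\Ex_l(1+G)\ge(1-t)(1+G_0)$. Applying this for $l=1,\dots,d$ gives $\Ex(1+G)\ge2(1-t)^d$, which is $\Ex(2-2G)\le\kappa_n$.
\end{proof}

For $k\in\Z^d$ let $W_k$ be multiplication by $j\mapsto\prod_lw_{j_l-k_l}$, and let $U_\xi$ be multiplication by $j\mapsto e^{\ri j\cdot\xi}$. Let $\|x\|=1$. The vectors $AW_kx$ are the Fourier coefficients of $\xi\mapsto\big(\prod_l\hat w(\xi_l)\big)AU_\xi x$, and $\sum_k\|W_kx\|^2=1$. By Parseval's identity,
\begin{equation}\label{eq:pars}
\nu_n(A)^2\ \le\ \sum_k\|AW_kx\|^2\ =\ \Ex\|U_\xi^{-1}AU_\xi x\|^2 .
\end{equation}
For diagonal $D$ put $F(\xi):=U_\xi^{-1}(A-D)U_\xi x$, so that $U_\xi^{-1}AU_\xi x=Ax+F(\xi)-F(0)$. Lemma \ref{lem:ball} applies to $F$, with $\|A-D\|$ in place of $r$. Expanding the square in \eqref{eq:pars} and taking the infimum over $D$, we obtain
\[
\nu_n(A)^2\le\|Ax\|^2+\kappa_nr\|Ax\|+\kappa_nr^2.
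\]
Thus $\nu_n(A)\le\phi_n(\nu(A))$. Applying this to $A-\lambda I$ and $A^*-\lambda I$ proves \eqref{eq:main}.

\subsection{Optimality of the level}

Let $N:=2^d$, and let $v=(v_0,\dots,v_{N-1})$ be the unit vector $\bigotimes_l(\cos\frac{\xi_l}2,\sin\frac{\xi_l}2)$, so that $v_0=\prod_l\cos\frac{\xi_l}2$. The functions
\[
b_0:=2v_0^2-1,\qquad b_m:=2v_0v_m\quad(1\le m<N),
\]
are real trigonometric polynomials of degree at most one in each variable, and $\sum_mb_m^2=1$. Choose pairwise anticommuting Hermitian unitary matrices $J_1,\dots,J_{N-1}$, for example tensor products of Pauli matrices. The block-Laurent operator $S$ with symbol $b_0I+\ri\sum_{m\ge1}b_mJ_m$ is then tridiagonal and unitary.

Put $A:=(r+\eps)I-rS$. Then $\rho(A)\le r$, and $A'A=AA'$ has the scalar symbol
\[
\eps^2+4r(r+\eps)\Big(1-\prod_l\cos^2\frac{\xi_l}2\Big).
\]
In particular $\mu(A)=\eps$. The Laurent operator with symbol $\prod_l\cos^2\frac{\xi_l}2$, compressed to an $n$-cube, is the $d$th tensor power of the $n\times n$ tridiagonal Toeplitz matrix with diagonals $\frac14,\frac12,\frac14$. Its largest eigenvalue is $(1-t)^d$. Hence $\nu_n(A)=\nu_n(A^*)=\phi_n(\eps)$. For $d=1$ we take $J_1=1$, and $S$ is a scalar shift. This completes the proof of Theorem \ref{thm:H}.\qed

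\subsection{Nearest-neighbour operators}

\begin{proof}[Proof of Theorem \ref{thm:NN}]
In \eqref{eq:pars} we now have $U_\xi^{-1}AU_\xi x=Ax+\sum_lf_l$, where $f_l:=U_\xi^{-1}H_lU_\xi x-H_lx$ depends only on $\xi_l$. Lemma \ref{lem:ball} with $d=1$ gives $\|\Ex f_l\|\le2tr_l$ and $\Ex\|f_l\|^2\le4tr_l^2$. By independence,
\[
\nu_n(A)^2\le\|Ax\|^2+4t\|Ax\|\sum_lr_l+4t^2\sum_{l\ne m}r_lr_m+4t\sum_lr_l^2 .
\]
The same holds for $A^*$. Since $2t=1-\cos\theta$ and $4t(1-t)=\sin^2\theta$, this is the claimed bound.

For equality take Wilson's lattice Dirac operator, with symbol
\[
\Big(\eps+\sum_lr_l(1-\cos\xi_l)\Big)I+\ri\sum_lr_l\sin\xi_l\,J_l .
\]
Here $\|H_l\|=r_l$. With $t_l:=\sin^2(\xi_l/2)$, the symbol of $A'A=AA'$ is
\[
\eps^2+4\eps\sum_lr_lt_l+4\sum_{l\ne m}r_lr_mt_lt_m+4\sum_lr_l^2t_l ,
\]
so $\mu(A)=\eps$. This polynomial is affine in each $t_l$ and has non-negative coefficients. Compression to an $n$-cube replaces the $t_l$ by matrices acting on different tensor factors, each with smallest eigenvalue $t$. So $\mu_n(A)^2$ is the value at $t_1=\dots=t_d=t$.
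\end{proof}

\section{The rate of convergence}\label{sec:rate}

\begin{proof}[Proof of Theorem \ref{thm:rate}(a)]
Write $\phi:=\phi_n(\eps)$. Since $\Spec_\eps A\subset\Gamma^n_\phi(A)\subset\Spec_\phi A$, it suffices to bound the distance to $\Spec_\eps A$ of a point $\lambda\in\Spec_\phi A\setminus\Spec_\eps A$. Let $0<\delta<\dist(\lambda,\Spec_\eps A)$, $R:=(A-\lambda I)^{-1}$ and $M:=2\|A\|+\phi\ge\|A-\lambda I\|$. Apply Parseval's identity to the Taylor series of the resolvent on the circle of radius $\delta$ about $\lambda$. For $\|y\|=1$ this gives
\[
\eps^{-2}\ \ge\ \sum_{k\ge0}\delta^{2k}\|R^{k+1}y\|^2\ \ge\ \|Ry\|^2\sum_{k\ge0}(\delta/M)^{2k}.
\]
As $\|R\|\ge1/\phi$, it follows that $1-\delta^2/M^2\ge\eps^2/\phi^2$. Hence
\[
\delta\le\frac M\phi\sqrt{\phi^2-\eps^2}\le\Big(1+\frac{2\|A\|}\eps\Big)\sqrt{\kappa_nr(r+\eps)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(b)]
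Let $m:=n+2$. Obtain $T$ from $(r+\eps)I-rV_1$ by setting to zero the subdiagonal entries in the columns $j\in m\Z$. Obtain $\tilde T$ by doing this only for $j\in m\Z$ with $j\le0$. An $n$-patch contains $m-1$ consecutive subdiagonal entries. For both operators, the patches that occur are those with no zero among these entries and those with one zero in an arbitrary position. So $T$ and $\tilde T$ have the same $n$-patches.

Testing with characteristic functions of long intervals in $\N$ shows that $\mu(\tilde T)\le\eps$. On the other hand, $T$ is a direct sum of copies of an $m\times m$ block $T_m$, and, with $x_0:=0$,
\[
\|T_mx\|^2=\eps^2\|x\|^2+r(r+\eps)\sum_{j=1}^m|x_j-x_{j-1}|^2+r\eps|x_m|^2 .
\]
Reflecting $x$ to a symmetric vector of length $2m$ shows that the sum is at least $\eta_{2m,2}^2\|x\|^2=\kappa_{2m}\|x\|^2$. Thus $\tau:=\mu(T)$ satisfies $\phi_{2m}(\eps)\le\tau\le2r+\eps$.

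Put $M:=4r+2\eps\ge2\tau$ and
\[
A:=\begin{pmatrix}0&MI\\T&0\end{pmatrix},\qquad \tilde A:=\begin{pmatrix}0&MI\\\tilde T&0\end{pmatrix}.
\]
Only the bound on $d_H$ remains to be checked. We have $\|A^{-2}\|=1/(M\tau)$ and, for $|\lambda|^2<M\tau$,
\[
(A-\lambda I)^{-1}=(A^{-1}+\lambda A^{-2})(I-\lambda^2A^{-2})^{-1}.
\]
With $s:=|\lambda|/M$, estimating block by block gives
\[
\tau\|A^{-1}+\lambda A^{-2}\|\le\left\|\begin{pmatrix}s&1\\1/2&s\end{pmatrix}\right\|=\tfrac34+\sqrt{\tfrac1{16}+s^2}\le1+2s^2 .
\]
Hence $\mu(A-\lambda I)\ge\tau-2|\lambda|^2/M$, an inequality which is trivial for the remaining $\lambda$. Every $\lambda\in\Spec_\eps A$ therefore satisfies
\[
|\lambda|^2\ge(2r+\eps)\frac{\tau^2-\eps^2}{\tau+\eps}\ge\kappa_{2m}r^2=4r^2\sin^2\frac\pi{4n+10},
\]
while $0\in\Spec_\eps\tilde A$.
\end{proof}

\section{General $p$ and $X$: the upper bounds}\label{sec:up}

Throughout this section $A$ is tridiagonal and $\rho(A)\le r$. If $A$ is invertible then, by \eqref{eq:mu}, we may bound $\mu_n(A)$ by working with either $A$ or $A^*$. In particular, we may then assume that $p\ge2$.

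\subsection{The cases $p=1$ and $p=\infty$}

\begin{proof}[Proof of Theorem \ref{thm:B}(c)]
We may assume that $p=\infty$ and, by continuity in $\eps$, that there is an $x$ with $\|x\|=1$ and $\|Ax\|\le\eps$. Choose $k$ with $\|x_k\|$ close to $1$, and put
\[
h(i):=|i-k|,\qquad m:=\lceil n/2\rceil,\qquad\zeta:=1+\eps/r,\qquad \chi(s):=\frac{(\zeta^m-\zeta^s)_+}{\zeta^m-1}.
\]
Then $z:=\chi(h)x$ is supported in an $n$-cube, and $z_k=x_k$. If $h(i)=s$, then
\[
(Az)_i=\chi(s)(Ax)_i+(\chi(s-1)-\chi(s))(A_+x)_i+(\chi(s+1)-\chi(s))(A_-x)_i .
\]
This vanishes for $s>m$. For $s\le m$, Lemma \ref{lem:grade} bounds its norm by
\[
\frac{\eps(\zeta^m-\zeta^s)+r(\zeta-1)\zeta^s}{\zeta^m-1}=\frac{\eps}{1-\zeta^{-m}}.\qedhere
\]
\end{proof}

If $A$ is not invertible then $\mu_n(A)\le4dr/n$, which is less than any fixed $\eps>0$ for large $n$. So the upper bound in \eqref{eq:asyE} follows.

\subsection{Localising the inverse}

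For $B\in L(E)$ let $\beta_m(B)$ be the supremum of $\|P_QBP_Q\|$ over all $m$-cubes $Q$, where $P_Q$ is the characteristic function of $Q$. In this subsection $1<p<\infty$, $A$ is invertible, and
\[
B:=A^{-1},\qquad\eps:=\mu(A),\qquad\zeta:=1+\eps/(2r).
\]
If $h$ is as in Lemma \ref{lem:grade} and is bounded, then $\zeta^hA\zeta^{-h}-A=(\zeta-1)A_++(\zeta^{-1}-1)A_-$ has norm at most $\eps/2$. This gives the Combes--Thomas estimate
\begin{equation}\label{eq:CT}
\|\zeta^hB\zeta^{-h}\|\le2/\eps .
\end{equation}

\begin{lemma}\label{lem:cut}
For $m,l\in\N$ we have $\displaystyle\beta_m(B)\,\nu_{m+4l}(A)\le1+\frac{4r}{\eps l}\,\zeta^{-l}$.
\end{lemma}

\begin{proof}
Let $y$ be a unit vector supported in an $m$-cube $Q$, and $x:=By$. Put $h:=\min(\dist(\cdot,Q),2l)$, $\chi(s):=\min(1,2-s/l)$ and $z:=\chi(h)x$. Then $z$ is supported in an $(m+4l)$-cube, $\|z\|\ge\|P_QBy\|$, and
\[
Az=y+A_+(\chi(h)-\chi(h+1))x+A_-(\chi(h)-\chi(h-1))x .
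\]
Both multipliers are bounded by $1/l$ and vanish where $h<l$. By \eqref{eq:CT}, the part of $x$ on $\{h\ge l\}$ has norm at most $2\zeta^{-l}/\eps$. Since $\|A_\pm\|\le r$, the claim follows.
\end{proof}

Let $w\ge0$ be a weight supported in $\{1,\dots,m\}$, symmetric about some point, with $\|w\|_p=1$. Put $v:=w^{p-1}$, so that $\|v\|_q=1$, and $K(s):=\sum_jv_{j+s}w_j$. Then $K$ is even, $K(0)=1$, and
\begin{equation}\label{eq:K}
1-K(s)=\tfrac12\sum_j(v_{j+s}-v_j)(w_{j+s}-w_j).
\end{equation}
Single out one coordinate and let $\cW$ be as in \S\ref{sec:comm}. Define $\cV:\ell^p(\Z,E)\to E$ by $(\cV(x^k)_k)_j:=\sum_kv_{j-k}x^k_j$. By H\"older's inequality $\|\cV\|\le1$, and $\cV\cW=I$. So $\cK T:=\cV T\cW$ defines a contraction on $L(E)$. It multiplies the $s$th diagonal of $T$, in the chosen coordinate, by $K(s)$.

Let $\cK_1,\dots,\cK_d$ be these contractions for the $d$ coordinates. Their product has the same form, with tensor product weights supported in $m$-cubes. Hence $\|\cK_1\cdots\cK_dB\|\le\beta_m(B)$, and telescoping gives
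\begin{equation}\label{eq:beta}
\beta_m(B)\ \ge\ \frac1\eps-\sum_{k=1}^d\|B-\cK_kB\| .
\end{equation}

\begin{lemma}\label{lem:second}
In each coordinate, $\displaystyle\|B-\cK B\|\le\|\nabla v\|_q\|\nabla w\|_p\Big(\frac{r^2}{\eps^3}+\frac r{2\eps^2}\Big)$.
\end{lemma}

\begin{proof}
Put $C_1:=A\cW-\cW A$ and $C_2:=A\cV-\cV A$. Lemma \ref{lem:comm} gives $\|C_1\|\le r\|\nabla w\|_p$. Applied to $A^*$ and $v$, it gives $\|C_2\|=\|C_2^*\|\le r\|\nabla v\|_q$. Since $BC_1B=\cW B-B\cW$ and $BC_2B=\cV B-B\cV$,
\[
B-\cK B=\cV BC_1B=B\cV C_1B+BC_2BC_1B .
\]
Finally $\cV C_1=\cK A-A=(K(1)-1)H$, which by \eqref{eq:K} has norm at most $\frac r2\|\nabla v\|_q\|\nabla w\|_p$.
\end{proof}

\subsection{The uniform bound}

\begin{proof}[Proof of Theorem \ref{thm:B}(b)]
Let $\eps:=\mu(A)$. If $\eps=0$ or $n<7$, the claim follows from part (a). Otherwise assume that $p\ge2$, and put
\[
l:=\lfloor n/7\rfloor\ge n/13,\qquad \omega:=\frac{d\,r(r+\eps)}{\eps^2l^2}.
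\]
If $\omega>1/6$, then (a) gives $\mu_n(A)^2\le2\eps^2+32d^2r^2/n^2\le\eps^2+6\omega\eps^2+32d^2r^2/n^2$, which suffices. So let $\omega\le1/6$.

For $p<\infty$ take $m=3l$ and the weight $w_j=\min(1,j/l,3-j/l)_+$. Before normalisation we have $\|\nabla w\|_p=(2l)^{1/p}/l$, $\|\nabla v\|_1=2$, $\|\nabla v\|_\infty\le p/l$ and $\|v\|_q\|w\|_p\ge l$. As $\|\nabla v\|_q\le\|\nabla v\|_1^{1/q}\|\nabla v\|_\infty^{1/p}$, the normalised weights satisfy
\[
\|\nabla v\|_q\|\nabla w\|_p\le2p^{1/p}/l^2\le3/l^2 .
\]
By \eqref{eq:beta} and Lemma \ref{lem:second}, $\eps\beta_m(B)\ge1-3\omega$. Since $\zeta^l\ge l\eps/(2r)$, Lemma \ref{lem:cut} gives
\[
\nu_n(A)\le\eps\,\frac{1+8\omega}{1-3\omega}\le\eps(1+22\omega).
\]
For $p=\infty$ the bound $\mu_n(A)\le\eps(1+\omega)$ follows from (c), because $(1+\eps/r)^{3l}-1\ge(l\eps/r)^2$. In both cases $\mu_n(A)^2\le\eps^2(1+125\omega)$. So $C=125\cdot13^2$ will do; we have not tried to optimise this value.
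\end{proof}

\subsection{Choosing the weights: the sharp constants}

Let $1<p<\infty$. For $\delta>0$ let $u$ be the multiple of $\sin(\pi x)\exp(-\delta/(x(1-x)))$ on $(0,1)$ with $u>0$ and $\int u^2=1$, extended by zero. All positive powers of $u$ are smooth on $\R$, and $\int(u')^2\to\pi^2$ as $\delta\to0$, by dominated convergence. Hence
\begin{equation}\label{eq:J}
J:=\frac12\int(u^{2/p})'(u^{2/q})'=\frac2{pq}\int(u')^2\ \longrightarrow\ \frac{2\pi^2}{pq}\qquad(\delta\to0).
\end{equation}
Take $w_j$ proportional to $u(j/(m+1))^{2/p}$, so that $v_j$ is proportional to $u(j/(m+1))^{2/q}$. By \eqref{eq:K} and convergence of Riemann sums,
\begin{equation}\label{eq:Klim}
m^2|1-K(s)|\le cs^2\qquad\text{and}\qquad \lim_{m\to\infty}m^2(1-K(s))=Js^2,
\end{equation}
with $c$ independent of $m$ and $s$.

\begin{proof}[Proof of the upper bound in \eqref{eq:asyB}]
If $\mu(A)<\eps/2$, then $\mu_n(A)\le\eps$ as soon as $n\ge8dr/\eps$. So suppose that $\mu:=\mu(A)\in[\eps/2,\eps]$. All error terms below are uniform over such $A$.

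Fix a coordinate, and let $B^{(s)}$ be the $s$th diagonal of $B=A^{-1}$. Applying \eqref{eq:CT} with $h(i)=\min(|i-j|,|s|)$, for each column $j$, gives $\|B^{(s)}\|\le(2/\mu)(1+\mu/(2r))^{-|s|}$. So \eqref{eq:Klim} and dominated convergence yield
\[
B-\cK B=\sum_s(1-K(s))B^{(s)}=\frac J{m^2}\sum_ss^2B^{(s)}+o(m^{-2}).
\]
The operator $\sum_se^{\ri s\xi}B^{(s)}$ is the inverse of $A(\xi):=A+(e^{\ri\xi}-1)A_++(e^{-\ri\xi}-1)A_-$. By Lemma \ref{lem:grade}, the derivatives $\dot A$ and $\ddot A$ at $\xi=0$ have norm at most $r$. Differentiating the inverse twice,
\[
\Big\|\sum_ss^2B^{(s)}\Big\|=\|2B\dot AB\dot AB-B\ddot AB\|\le\frac{r(2r+\mu)}{\mu^3}.
\]
Now use \eqref{eq:beta} and Lemma \ref{lem:cut}, with $l=\lfloor\sqrt n\rfloor$ and $m=n-4l$, to get
\[
\nu_n(A)\le\mu+dJ\,\frac{r(2r+\mu)}{\mu\,n^2}+o(n^{-2}).
\]
For large $n$ the sum of the first two terms increases with $\mu$ on $[\eps/2,\eps]$, so we may replace $\mu$ by $\eps$. The claim follows from \eqref{eq:J}.
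\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:asyH}]
As before we may assume that $A$ is invertible, and so that $p\ge2$. In a Hilbert space the second derivative of $s\mapsto\|a+sb\|^p$ is at most $p(p-1)\|a+sb\|^{p-2}\|b\|^2$. By Taylor's theorem and H\"older's inequality, the function $N(y):=\|y\|^p$ on $E$ therefore satisfies
\begin{equation}\label{eq:tay}
N(y+e)\le N(y)+DN(y)e+\tbinom p2(\|y\|+\|e\|)^{p-2}\|e\|^2 .
\end{equation}
The real derivative $DN(y)$ has norm $p\|y\|^{p-1}$ and is positively homogeneous of degree $p-1$ in $y$.

Single out a coordinate and take $m=n$. Let $\|x\|=1$, $y:=Ax$ and $\|y\|\le t$, where $t\in[\eps,2\eps]$. With $g:=\nabla w$, equation \eqref{eq:comm} gives
\[
\|A\cW x\|^p=\sum_jN(w_jy+e_j),\qquad e_j:=-g_jA_+x+g_{j+1}A_-x .
\]
Here $\sum_jv_je_j=(K(1)-1)Hx$. By Lemma \ref{lem:grade}, $\|e_j\|\le r\tilde g_j$, where $\tilde g_j:=\max(|g_j|,|g_{j+1}|)$. So \eqref{eq:tay} gives
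\begin{align*}
\|A\cW x\|^p&\le t^p+pt^{p-1}r(1-K(1))+\tbinom p2r^2\sum_j(tw_j+r\tilde g_j)^{p-2}\tilde g_j^2\\
&=t^p+pJn^{-2}\big(t^{p-1}r+t^{p-2}r^2\big)+o(n^{-2}),
\end{align*}
uniformly in $t$. In the last step we used \eqref{eq:Klim} and the identity $(p-1)\int f^{p-2}(f')^2=2J$ for $f=u^{2/p}$. Hence some $W_kx\ne0$ satisfies
\[
\frac{\|AW_kx\|}{\|W_kx\|}\le t+J\,\frac{r(r+t)}{t\,n^2}+o(n^{-2}).
\]
Start with $t=\eps+n^{-3}$, repeat this in each of the $d$ coordinates, and use \eqref{eq:J}.
\end{proof}

\section{General $p$ and $X$: examples showing sharpness}\label{sec:low}

If $x$ is supported in an $n$-cube, then $x$ and $Ax$ are both supported in an $(n+2)$-cube $Q$, so that $x=P_QA^{-1}P_QAx$ whenever $A$ is invertible. The same applies to $A^*$. Hence
\begin{equation}\label{eq:low}
\mu_n(A)\ \ge\ 1/\beta_{n+2}(A^{-1}).
\end{equation}
We will construct operators with $\mu(A)\le\eps$ for which $\beta_n(A^{-1})$ is small. It is enough that $\rho(A)$ exceeds $r$ by an arbitrarily small amount, since the constants in Theorem \ref{thm:asy} are continuous in $r$.

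\subsection{A test function}

Let $1<p<\infty$ and $L>1$, and put $u(x):=\prod_l\cos(\pi(x_l-\frac12)/L)$. Choose a real $f\in C_c^\infty(\R^d)$ which equals $\frac2{pq}\log u$ near $[0,1]^d$. For $\sigma\in\{\pm1\}^d$ and $t\in\{p,q\}$ set
\[
R_{t,\sigma}:=\tfrac12\big((\sigma\cdot\nabla)^2f+t\,(\sigma\cdot\nabla f)^2\big)=R_{t,-\sigma},
\]
where $\nabla$ is now the gradient. Write $\langle\cdot\rangle$ for the mean over $\sigma$. Since $p+q=pq$, near $[0,1]^d$ we have
\begin{equation}\label{eq:Lam}
\langle R_{p,\sigma}+R_{q,\sigma}\rangle=\Delta f+\frac{pq}2|\nabla f|_2^2=\frac2{pq}\frac{\Delta u}u=-\Lambda,\qquad \Lambda:=\frac{2\pi^2d}{pqL^2},
\end{equation}
where $|\cdot|_2$ is the Euclidean norm. If $Z$ is a real random variable with bounded third absolute moment, Taylor's theorem gives, uniformly in $x$,
\begin{equation}\label{eq:exp}
\Ex\,e^{t(f(x+Z\sigma/n)-f(x))}=1+\frac tn\,\Ex Z\;\sigma\cdot\nabla f(x)+\frac t{n^2}\,\Ex Z^2\,R_{t,\sigma}(x)+O(n^{-3}).
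\end{equation}
Below we estimate $\|P_QA^{-1}P_Q\|$ for $Q=\{1,\dots,n\}^d$. For any other $n$-cube one translates the test function and obtains the same bounds.

\subsection{Scalar operators: the lower bound in \eqref{eq:asyH}}

Give each site $j\in\Z^d$ the direction $\sigma(j):=((-1)^{j_l-j_1})_{l=1}^d$. The map $j\mapsto j+\sigma(j)$ preserves directions and is a bijection of $\Z^d$. Let $S$ be the corresponding permutation matrix. Let $\Pi$ be the $d$th tensor power of convolution with $(\frac14,\frac12,\frac14)$. After one random step according to $\Pi$, the direction is uniformly distributed on $\{\sigma:\sigma_1=1\}$. Put $\delta:=n^{-3/2}$ and
\[
A:=(r+\eps+\delta)I-rS-\delta\Pi .
\]
Then $\rho(A)\le r+\delta$, and testing with characteristic functions of large cubes gives $\mu(A)\le\eps$.

By the Neumann series, the entry $b_{i,j}$ of $\eps A^{-1}$ is the probability that a random walk started at $j$ stops at $i$. At each step this walk stops, follows $S$, or follows $\Pi$, with probabilities in the ratio $\eps:r:\delta$. There are two cases.
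\begin{enumerate}
\item[(i)] With probability $\eps/(\eps+\delta)$ there is no $\Pi$-step. Given this, the displacement is $N\sigma(j)$, where $N\ge0$ is geometric with mean $a:=r/(\eps+\delta)$ and variance $s^2:=a^2+a$.
\item[(ii)] With probability $\delta/(\eps+\delta)$ there is a $\Pi$-step. Given this, the final direction is uniformly distributed, and the moments of the displacement are bounded independently of $n$.
\end{enumerate}
The rows of $[b_{i,j}]$ have the same description, with $S^{-1}$ in place of $S$.

Define
\[
g_\sigma:=\frac{\eps s^2}2\big(R_{p,\sigma}+R_{q,\sigma}-\langle R_{p,\sigma}+R_{q,\sigma}\rangle\big),\qquad
e_\sigma:=\frac{g_\sigma}\eps-s^2R_{p,\sigma},\qquad f_\sigma:=f+\frac{g_\sigma}{\sqrt n},
\]
noting that $g_\sigma$ has mean zero on $\{\sigma:\sigma_1=1\}$, and
\[
\psi(i,j):=f_{\sigma(i)}\Big(\frac{i-a\sigma(i)}n\Big)-f_{\sigma(j)}\Big(\frac jn\Big)+\frac1{n^2}e_{\sigma(j)}\Big(\frac jn\Big).
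\]
Put $c_j:=\sum_ib_{i,j}e^{p\psi(i,j)}$ and $c_i':=\sum_jb_{i,j}e^{-q\psi(i,j)}$. By H\"older's inequality (the Schur test),
\begin{equation}\label{eq:schur}
\sum_{i,j\in Q}b_{i,j}|z_i||y_j|\le\Big(\sum_{i\in Q}c_i'|z_i|^q\Big)^{1/q}\Big(\sum_{j\in Q}c_j|y_j|^p\Big)^{1/p}.
\end{equation}

We compute $c_j$, writing $\sigma=\sigma(j)$ and evaluating all functions at $j/n$. In case (i), \eqref{eq:exp} applied to $f_\sigma$ with $Z=N-a$ shows that the conditional mean of $e^{p\psi}$ is $1+pn^{-2}(s^2R_{p,\sigma}+e_\sigma)+O(n^{-5/2})$. In case (ii) we have $\psi=n^{-1/2}(g_{\sigma(i)}-g_\sigma)+O((1+|i-j|)/n)$, so the conditional mean is $1-pn^{-1/2}g_\sigma+O(1/n)$. Together,
\[
c_j=1+\frac p{n^2}\Big(s^2R_{p,\sigma}+e_\sigma-\frac{g_\sigma}\eps\Big)+O(n^{-5/2})=1+O(n^{-5/2}).
\]
For the rows, with $\sigma=\sigma(i)$ and $Z=a-N$, the same calculation and \eqref{eq:Lam} give, for $i\in Q$,
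\[
c_i'=1+\frac q{n^2}\Big(s^2R_{q,\sigma}-e_\sigma-\frac{g_\sigma}\eps\Big)+O(n^{-5/2})=1-\frac{qs^2\Lambda}{n^2}+O(n^{-5/2}).
\]
By \eqref{eq:schur}, $\eps\beta_n(A^{-1})\le1-s^2\Lambda n^{-2}+O(n^{-5/2})$. Since $\eps s^2\to r(r+\eps)/\eps$, the lower bound in \eqref{eq:asyH} follows from \eqref{eq:low} on letting $L\downarrow1$.

\subsection{Banach spaces: the lower bound in \eqref{eq:asyB}}

Fix $\delta>0$ and let $Y$ be the space of complex functions on $\{\pm1\}^d$. For $t\in\{p,q\}$ define norms on $Y$ by $|y|_t:=\langle|y_\sigma|^t\rangle^{1/t}$ and
\[
|y|_{t,\delta}:=\max\big\{\langle c_\sigma|y_\sigma|^t\rangle^{1/t}:0\le c_\sigma\le1+\delta,\ \langle c_\sigma\rangle=1\big\}.
\]
Let $Y_+$ be $Y$ with the norm $|\cdot|_+:=|\cdot|_{p,\delta}$. Let $Y_-$ be $Y$ with the norm $|\cdot|_-$ dual to $|\cdot|_{q,\delta}$ under the pairing $\langle z_\sigma y_\sigma\rangle$. The constant function $\mathbf 1$ has norm one in both spaces, and
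\begin{equation}\label{eq:norms}
(1+\delta)^{-1/q}|y|_p\le|y|_-\le|y|_p\le|y|_+\le(1+\delta)^{1/p}|y|_p .
\end{equation}

Let $T:\ell^p(\Z^d,Y_-)\to\ell^p(\Z^d,Y_+)$ act on the component $\sigma$ as $(r+\eps)I-rV_\sigma$. By \eqref{eq:norms} its off-diagonal part has norm at most $(1+\delta)r$. Testing with $\mathbf 1$ on large cubes gives $\nu(T)\le\eps$. On the component $\sigma$, $\eps T^{-1}$ is convolution with the distribution of $N\sigma$, where $N\ge0$ is geometric with mean $a:=r/\eps$ and second moment $s^2:=2a^2+a$.

This time put
\[
\psi(i,j):=f(i/n)-f(j/n)-s^2n^{-2}\langle R_{p,\sigma}\rangle(j/n),
\]
\[
c_{j,\sigma}:=\Ex\,e^{p\psi(j+N\sigma,j)},\qquad c'_{i,\sigma}:=\Ex\,e^{-q\psi(i,i-N\sigma)}.
\]
By \eqref{eq:exp} all these numbers are $1+O(1/n)$. The terms of order $1/n$ are odd in $\sigma$, so that, for $i,j\in Q$,
\[
\langle c_{j,\sigma}\rangle=1+O(n^{-3}),\qquad\langle c'_{i,\sigma}\rangle=1-qs^2\Lambda n^{-2}+O(n^{-3}).
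\]
For large $n$ each $c_{j,\sigma}$ and $c'_{i,\sigma}$ is at most $1+\delta$ times its mean. For $y$ and $z$ supported in $Q$, H\"older's inequality and the definition of the norms then give
\begin{align*}
\Big|\sum_i\big\langle z_{i,\sigma}(\eps T^{-1}y)_{i,\sigma}\big\rangle\Big|
&\le\Big(\sum_i\langle c'_{i,\sigma}|z_{i,\sigma}|^q\rangle\Big)^{1/q}\Big(\sum_j\langle c_{j,\sigma}|y_{j,\sigma}|^p\rangle\Big)^{1/p}\\
&\le\Big(\sum_i\langle c'_{i,\sigma}\rangle|z_i|_{q,\delta}^q\Big)^{1/q}\Big(\sum_j\langle c_{j,\sigma}\rangle|y_j|_{p,\delta}^p\Big)^{1/p}.
\end{align*}
Hence $\eps\|P_QT^{-1}P_Q\|\le1-s^2\Lambda n^{-2}+O(n^{-3})$.

To obtain an operator on a single space, let $X$ be the $\ell^p$-direct sum $Y_-\oplus Y_+$, and define $A(x,x'):=(2(1+\delta)\eps x',Tx)$. Then $A$ is invertible, $\rho(A)\le(1+\delta)r$ and $\mu(A)\le\eps$. By \eqref{eq:norms},
\[
\|P_QA^{-1}P_Q\|\le\max\big(\|P_QT^{-1}P_Q\|,\,1/(2\eps)\big).
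\]
Since $\eps s^2=r(2r+\eps)/\eps$, the lower bound in \eqref{eq:asyB} follows from \eqref{eq:low} on letting $L\downarrow1$ and $\delta\downarrow0$.

\subsection{The cases $p=1$ and $p=\infty$: the lower bound in \eqref{eq:asyE}}

It suffices to treat $d=1$, since for $d>1$ we can let the operator act in the first coordinate. Let $p=1$, $\eps'>\eps$ and $\zeta:=1+\eps'/r$. Define a scalar matrix $A$ whose non-zero entries are
\[
a_{0,0}:=\eps\zeta,\qquad a_{\pm1,0}:=-r/2,\qquad a_{j,j}:=r+\eps',\quad a_{j+\operatorname{sgn}j,\,j}:=-r\quad(j\ne0).
\]
Then $\rho(A)\le r$. The matrix is triangular when the sites are ordered by $|j|$, so it is injective and its inverse is found by substitution. For $j\ne0$, column $j$ of $A^{-1}$ is non-negative and has sum $1/\eps'$. Column $0$ has the entry $1/(\eps\zeta)$ at $0$ and the entries $\zeta^{-k}/(2\eps\zeta)$ at $\pm k$, for $k\ge1$, and so has sum $1/\eps$. Thus $\mu(A)=\eps$.

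An interval of $n+2$ sites omits at least one of the sites $\pm(\lceil n/2\rceil+1)$. Therefore
\[
\beta_{n+2}(A^{-1})\le\max\Big(\frac1{\eps'},\ \frac1\eps\Big(1-\frac12\zeta^{-\lceil n/2\rceil-2}\Big)\Big).
\]
By \eqref{eq:low}, $\liminf_n(\mu_n(A)-\eps)^{1/n}\ge\zeta^{-1/2}$, and we let $\eps'\downarrow\eps$. For $p=\infty$ use the transposed matrix. This completes the proof of Theorem \ref{thm:asy}.\qed

\section{Open problems and further directions}\label{sec:open}

\begin{enumerate}
\item \emph{Is there an exact formula for finite $n$ outside the Hilbert space setting?} When $p\ne2$, or $X$ ranges over all Banach spaces, our results for $\eps>0$ are sharp only as $n\to\infty$. For $\eps=0$ they are exact when $d=1$ and $n$ is even. The range $\eps\approx r/n$ is of particular interest.

\item \emph{What is the best level attainable by any method that uses only $n$-patches?} For $d=1$ in the Hilbert space setting, Theorems \ref{thm:H} and \ref{thm:rate}(b) place it between $\phi_{2n+4}(\eps)$ and $\phi_n(\eps)$.

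\item \emph{What is the optimal level for square sections?} Deleting rows does not increase a lower norm, so all our upper bounds on $\mu_n$ apply also to the $\tau$ method of \cite{CCL}. We do not know the optimal constant for that method at $\eps=0$, beyond the bidiagonal case settled in \cite{CCL}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Bo} A. B\"ottcher, Pseudospectra and singular values of large convolution operators. \emph{J. Integral Equations Appl.} 6 (1994), 267--301.

\bibitem{BG} A. B\"ottcher and S. M. Grudsky, \emph{Spectral Properties of Banded Toeplitz Matrices}. SIAM, 2005.

\bibitem{BLW} A. Buchinger, M. Lindner and M. Wittig, Localizing spectra and pseudospectra of a class of unbounded operators on Hilbert space. arXiv:2611.34335.

\bibitem{CCL} S. N. Chandler-Wilde, R. Chonchaiya and M. Lindner, On spectral inclusion sets and computing the spectra and pseudospectra of bounded linear operators. \emph{J. Spectr. Theory} 14 (2024), 719--804.

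\bibitem{CL} S. N. Chandler-Wilde and M. Lindner, Gershgorin-type spectral inclusions for matrices. arXiv:2408.03883.

\bibitem{CLS} S. N. Chandler-Wilde, M. Lindner and C. Seifert, Localisation of pseudospectra on discrete groups. arXiv:2607.29354.

\bibitem{CT} J.-M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} 34 (1973), 251--270.

\bibitem{CGJK} H. D. Cornean, H. Garde, A. Jensen and H. K. Kn\"orr, A local directional growth estimate of the resolvent norm. arXiv:1808.04419.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators}. Springer, 1987.

\bibitem{HLS} R. Hagger, M. Lindner and M. Seidel, Essential pseudospectra and essential norms of band-dominated operators. arXiv:1504.00540.

\bibitem{HMT} P. Hege, M. Moscolari and S. Teufel, Computing the spectrum and pseudospectrum of infinite-volume operators from local patches. arXiv:2403.19055.

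\bibitem{LX} M. Lemm and D. Xiang, Quantitatively improved finite-size criteria for spectral gaps. arXiv:2112.07756.

\bibitem{LS} M. Lindner and M. Seidel, An affirmative answer to a core issue on limit operators. \emph{J. Funct. Anal.} 267 (2014), 901--917.

\bibitem{LSf} M. Lindner and C. Seifert, Localisation of pseudospectra on finitely generated abelian groups via periodisation. arXiv:2612.16253.

\bibitem{SW} J. \v Spakula and R. Willett, A metric approach to limit operators. \emph{Trans. Amer. Math. Soc.} 369 (2017), 263--308.

\bibitem{W} M. Wittig, Spectral and pseudospectral approximation of finite-interaction-range operators in doubling metric measure spaces. arXiv:2608.03526.

\end{thebibliography}

\end{document}
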